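\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}

\title{Absolute continuity and smoothness of the law of the local magnetization in the random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the ferromagnetic Ising model on $\Z^d$ in a bounded, non-constant, i.i.d.\ external field, which may take only two values. For $d=1$, the distribution function of the local magnetization can be a devil's staircase. We prove that this never happens on the square lattice: the law is absolutely continuous at every positive temperature and every field strength. For $d\ge3$, we show that it has a $C^\infty$ density whenever the mean boundary influence decays exponentially, in particular above the critical temperature of the pure model.
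\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and objective}

Let $d\ge1$, $J>0$, and let $h=(h_v)_{v\in\Z^d}$ be independent and identically distributed (i.i.d.) real random variables. The random field Ising model in a finite set $\Lambda\subset\Z^d$, with boundary condition $\tau$, is the probability measure
\begin{equation}
\mu^\tau_{\Lambda,h}(\sigma)\propto\exp\Big(J\sum_{uv}\sigma_u\sigma_v+\sum_{v\in\Lambda}h_v\sigma_v\Big)
\end{equation}
on the configurations $\sigma\in\{-1,1\}^{\Z^d}$ equal to $\tau$ outside $\Lambda$. The first sum runs over the edges meeting $\Lambda$. The inverse temperature is absorbed in $J$ and $h$. Let $\mu_h$ be the limit of $\mu^+_{\Lambda,h}$ as $\Lambda\uparrow\Z^d$.

The local magnetization $\mu_h(\sigma_0)$ has a positive derivative in $h_0$, so it has a density if $h_0$ has one. The question is what happens for discrete fields, and first of all for the bimodal field $h_v=\pm b$.

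In dimension one, Bruinsma and Aeppli \cite{BA} found in 1983 that the distribution function of the effective field can be a devil's staircase. Its fractal properties were studied by Gy\"orgyi and Ruj\'an \cite{GR} and by Bene and Sz\'epfalusy \cite{BS}, and those of the local magnetization by Nowotny and Behn \cite{NB}. On the Bethe lattice, the regularity of the effective field distribution enters Bruinsma's analysis of the phase boundary \cite{Br}; see the discussion in \cite{NPB}. These works rely on an exact recursion, which is not available on $\Z^d$ for $d\ge2$.

In higher dimensions, much is known about the influence of the boundary. Aizenman and Wehr \cite{AW} proved uniqueness of the Gibbs state for $d=2$. For Gaussian fields, rates were obtained by Aizenman and Peled \cite{AP}, Ding and Xia \cite{DX}, and Aizenman, Harel and Peled \cite{AHP}. These results do not decide whether the devil's staircase survives for $d\ge2$, and to our knowledge this has remained open for every discrete field law. The closest result that we know is due to Chulaevsky \cite{Ch}. He showed that \emph{linear} sums of Bernoulli variables on $\Z^d$, with prescribed decaying coefficients, acquire regular densities because many sites contribute at each scale.

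We study two properties of the law of the local magnetization.
\begin{enumerate}
\item[(a)] Absolute continuity. We prove it for $d=2$, for every $J>0$ and every bounded non-constant field law. Only the qualitative uniqueness theorem of \cite{AW} is needed, with no rate.
\item[(b)] Smoothness. For $d\ge3$, we obtain a $C^\infty$ density when the mean boundary influence decays exponentially.
\end{enumerate}

\subsection{Statements of the main results}

\subsubsection{Notation and conditions}

We write $|x|$ for the supremum norm on $\Z^d$, $\Lambda_r(x)=\{u:|u-x|\le r\}$, and $u\sim v$ for nearest neighbours. The set $\partial\Lambda$ consists of the sites outside $\Lambda$ with a neighbour in $\Lambda$. The boundary influence at $v$ is
\[
m_v(r)=m_v(r;h)=\mu^+_{\Lambda_r(v),h}(\sigma_v)-\mu^-_{\Lambda_r(v),h}(\sigma_v).
\]
Let $F$ be a non-constant increasing function of finitely many spins, and let $\supp F$ be the set of sites on which it depends. We may assume that $0\in\supp F$. Our results concern
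\[
M=M(h)=\mu_h(F).
\]
The local magnetization is the case $F=\sigma_0$.

\begin{condition}\label{C1}
The law $\nu$ of $h_0$ is supported in a bounded interval $[-H,H]$ and is not a point mass.
\end{condition}

\begin{condition}\label{C2}
There are $c,C>0$ such that $\E\,m_0(r)\le Ce^{-cr}$ for all $r\ge1$.
\end{condition}

\subsubsection{Absolute continuity in the plane}

\begin{theorem}[Absolute continuity at every positive temperature]\label{T1}
Let $d=2$ and $J>0$, and assume Condition~\ref{C1}. Then the law of $M$ has a density $p$ with respect to the Lebesgue measure. Moreover, for each $q>0$ there is $C>0$ such that for all $t\ge2$,
\[
\int|p(x+1/t)-p(x)|\,dx+\big|\E e^{itM}\big|\le C(\log t)^{-q}.
\]
\end{theorem}

\subsubsection{Smoothness in higher dimensions}

\begin{theorem}[Fourier decay and smoothness]\label{T2}
Let $d\ge3$ and $J>0$, and assume Conditions~\ref{C1} and~\ref{C2}. There is $c>0$ such that for all large $t$,
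\[
\big|\E e^{itM}\big|\le\exp\Big(-c\,\frac{(\log t)^{d-1}}{(\log\log t)^{2d}}\Big).
\]
In particular, the law of $M$ has a $C^\infty$ density.
\end{theorem}

Let $J_c(d)$ be the critical coupling of the Ising model without field. Ding, Song and Sun \cite{DSS} proved that for $J<J_c(d)$ one has $m_0(r;h)\le Ce^{-cr}$ uniformly in $h$. This gives the following consequence.

\begin{corollary}\label{Cor}
Let $d\ge3$ and $0<J<J_c(d)$. Under Condition~\ref{C1}, the law of $M$ has a $C^\infty$ density.
\end{corollary}

We do not know whether the density is bounded for $d=2$, and we do not treat $d\ge3$ without Condition~\ref{C2}.

\subsection{Examples}

Take $F=\sigma_0$ and $\nu=\frac12(\delta_b+\delta_{-b})$ with $b>0$.

\begin{example}[The chain]
For $d=1$ we have $M=\tanh(h_0+x_++x_-)$, where
$x_\pm=g(h_{\pm1}+g(h_{\pm2}+\cdots))$ and $g(x)=\operatorname{artanh}(\tanh J\tanh x)$.
The Lipschitz constant of $g$ is $\tanh J$. So the values of $M$ are covered by $2^{2n+1}$ intervals of length $O((\tanh J)^n)$, and the law of $M$ is singular when $\tanh J<1/4$.
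\end{example}

\begin{example}[The square and cubic lattices]
For $d=2$, the law of $M$ is absolutely continuous for all $J,b>0$. This includes arbitrarily weak coupling, as well as weak fields at low temperature. For $d=3$ and $0<J<J_c(3)$, it has a $C^\infty$ density for all $b>0$.
\end{example}

\subsection{The structure of the paper}

Section~\ref{S2} collects estimates on the influence of a site on $M$. In Section~\ref{S3}, we show that the law of $M$ is regular at scale $\delta$ if, with high probability, many well screened sites have influence of order $\delta$. As in the treatment of the smoothing transform by Mei and Liu \cite{ML}, we condition on a likely event that provides many non-degenerate terms, and bound the conditional characteristic function. Here the terms interact, and their locations depend on the fields to be averaged. We therefore select them by a randomized procedure whose likelihood is analytic in these fields.

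In Section~\ref{S4}, we produce such sites in the plane and prove Theorem~\ref{T1}. The point is that a nearly constant field in a box of side $R$ spreads the influences over a range $e^{cR}$, whereas inserting it reweights the surrounding spins only by $e^{o(R)}$. Theorem~\ref{T2} is proved in Section~\ref{S5}.

\section{Influences and screening}\label{S2}

Condition~\ref{C1} is assumed from now on, and all fields take values in $[-H,H]$. The constants $c,C>0$ may change from line to line. They depend only on $d,J,H,\nu,F$ unless stated otherwise.

We use the Gibbs property, the FKG inequality and monotonicity in the boundary condition; see \cite{FV}. If $h'$ differs from $h$ at finitely many sites, then $\mu_{h'}$ is proportional to $e^{\sum_v(h'_v-h_v)\sigma_v}\mu_h$. For $d=2$ and any $J>0$, we also use two known results.
\begin{enumerate}
\item[(U)] $\E\,m_0(r)\to0$ as $r\to\infty$. This is the Aizenman--Wehr theorem \cite{AW}, which for this model allows $\nu$ to have atoms; see also \cite[Section 7.2]{Bo}.
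\item[(W)] For a constant field $b\ne0$, $m_0(r;b)$ decays exponentially in $r$ \cite{SS,Ott}.
\end{enumerate}

\subsection{Comparison of influences}

Define $I_v=I_v(h)=\Cov_{\mu_h}(F,\sigma_v)\ge0$. For a finite set $B$, put $I_B=\sum_{u\in B}I_u$ and $\Sigma_B=\sum_{u\in B}\sigma_u$. We write $\hat I_v$ and $\hat m_v(r)$ for $I_v$ and $m_v(r)$ computed after replacing $h_v$ by $0$.

For local functions $f$ (complex) and $g$ (real), write $f\ll g$ if
$|f(\sigma)-f(\sigma')|\le g(\sigma)-g(\sigma')$ whenever $\sigma\ge\sigma'$.
Then $g-\operatorname{Re}(zf)$ is increasing for all $|z|=1$. As in Newman \cite{Ne}, it follows that
\begin{equation}\label{dom}
|\Cov_{\mu_h}(F,f)|\le\Cov_{\mu_h}(F,g),\qquad|\pi(f)-\pi'(f)|\le\pi(g)-\pi'(g),
\end{equation}
whenever $\pi$ stochastically dominates $\pi'$. If $f$ is real and depends only on the spins in $B$, then $f\ll\frac12(\osc f)\Sigma_B$, where $\osc f=\max f-\min f$.

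\begin{lemma}\label{L1}
There is $A\ge2$ such that the following hold for all fields.
\begin{enumerate}
\item[(a)] $I_0\ge1/A$, $I_v\le A$, and $I_u\le AI_v$ for $u\sim v$.
\item[(b)] If $\Lambda$ is finite and disjoint from $\supp F$, then $I_v\le I_{\partial\Lambda}$ for $v\in\Lambda$.
\item[(c)] Let $O\supset\supp F$ and let $B\subset O$ be finite. Suppose that $\mu_{h'}=g\mu_h$ on the spins in $O$, where $g>0$ depends only on the spins in $B$ and $\osc\log g\le\Gamma$. Then
\[
I_v(h')\le e^\Gamma\big(I_v(h)+I_B(h)\big),\qquad v\in O.
\]
\item[(d)] The ratios $\hat I_v/I_v$ and $\hat m_v(r)/m_v(r)$ lie in $[1/A,A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conditioning on the spins other than $\sigma_v$ gives
\[
I_v=\mu_h\big(\Cov(F,\sigma_v\mid\sigma_w,w\ne v)\big)+\Cov_{\mu_h}\Big(F,\tanh\big(h_v+J\textstyle\sum_{w\sim v}\sigma_w\big)\Big).
\]
The first term is nonnegative. For $v=0$ it is at least $c$, because $F$ depends on $\sigma_0$ and conditional probabilities of single spins are bounded below. For $u\sim v$, the function $\tanh(\cdots)-c\sigma_u$ is increasing, so the second term is at least $cI_u$. The bound $I_v\le A$ holds since $F$ is bounded.

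(b) Apply \eqref{dom} to $\mu^\sigma_{\Lambda,h}(\sigma_v)\ll\Sigma_{\partial\Lambda}$.

(c) Let $f=g\,(\sigma_v-\mu_{h'}(\sigma_v))$. Then $\mu_h(f)=0$ and $I_v(h')=\Cov_{\mu_h}(F,f)$. Since $0<g\le e^\Gamma$, we have $f\ll e^\Gamma(\sigma_v+\Sigma_B)$.

(d) For the first ratio, use (c) with $B=\{v\}$ in both directions. For the second, note that $\mu^\tau_{\Lambda,h}(\sigma_v)=\tanh(h_v+x^\tau)$, where $|x^\tau|\le2dJ$ and $x^\tau$ does not depend on $h_v$.
\end{proof}

\subsection{Two screening estimates in the plane}

In this subsection $d=2$. The first lemma is a finite-size argument of the kind used in \cite{MO}.

\begin{lemma}\label{L2}
There are $\kappa>0$ and an interval $\mathcal B$ with $\nu(\mathcal B)>0$ such that, if $h_u\in\mathcal B$ for all $u\in\Lambda_r(x)$, then $m_x(r)\le4e^{-\kappa r}$. If in addition $\Lambda_r(x)\cap\supp F=\emptyset$, then
\[
I_x\le2e^{-\kappa r}\max_{u\in\Lambda_r(x)}I_u .
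\]
\end{lemma}

\begin{proof}
Choose $b\ne0$ in the support of $\nu$. By (W), there is $r_1$ with $|\partial\Lambda_{r_1}(0)|\,m_0(r_1;b)<1$. By continuity, this remains true for all fields with values in a small neighbourhood $\mathcal B$ of $b$.

Let $V=\Lambda_{r_1}(v)\subset\Lambda_r(x)$. Then $\mu^\sigma_{V,h}(\sigma_v)\ll\Sigma_{\partial V}/(2|\partial V|)$. By \eqref{dom}, the function
$w_u=\mu^+_{\Lambda_r(x),h}(\sigma_u)-\mu^-_{\Lambda_r(x),h}(\sigma_u)\le2$
satisfies $w_v\le\frac12\max_{\partial V}w$. Under the additional assumption, also $I_v\le\frac12\max_{u\in\partial V}I_u$. Iterate $\lfloor r/(r_1+1)\rfloor$ times and take $\kappa=(\log2)/(r_1+1)$.
\end{proof}

The second lemma is a version of the surface tension bound of Aizenman and Peled \cite{AP}. For integers $R\ge0$ and $a\ge1$, put
\begin{equation}\label{boxes}
Q_x=\Lambda_R(x),\qquad Q_x^+=\Lambda_{R+2a+1}(x),\qquad\mathcal C_x=\{u:|u-x|=R+a+1\}.
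\end{equation}
Thus $\Lambda_a(u)\subset Q_x^+\setminus Q_x$ for $u\in\mathcal C_x$.

\begin{lemma}\label{L3}
Let $h,h'$ agree outside $Q_x$. Put $U=\sum_v(h'_v-h_v)\sigma_v$ and $g(\tau)=\mu^\tau_{Q_x^+,h}(e^U)$. Then
\[
\osc\log g\le4J\sum_{u\in\mathcal C_x}m_u(a).
\]
\end{lemma}

\begin{proof}
Let $\phi(\sigma)=\log\mu^\sigma_{\Lambda_{R+a}(x),h}(e^U)$. This is the difference of the logarithms of two partition functions. Flipping one boundary spin changes each by at most $2J$, so $\phi\ll2J\Sigma_{\mathcal C_x}$. We have $g(\tau)=\mu^\tau_{Q_x^+,h}(e^\phi)$ and $1/g(\tau)=\mu^\tau_{Q_x^+,h'}(e^{-\phi})$. By Jensen's inequality,
\[
\mu^\tau_{Q_x^+,h}(\phi)\le\log g(\tau)\le\mu^\tau_{Q_x^+,h'}(\phi).
\]
On $\mathcal C_x$, both measures lie stochastically between $\pi^-$ and $\pi^+$, where $\pi^\pm=\mu^\pm_{Q_x^+\setminus Q_x,h}$. By \eqref{dom}, both bounds differ from $\pi^-(\phi)$ by at most
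$2J(\pi^+-\pi^-)(\Sigma_{\mathcal C_x})\le2J\sum_{u\in\mathcal C_x}m_u(a)$.
\end{proof}

\section{Regularity at one scale}\label{S3}

\subsection{A criterion}

Put $\rho=\tanh(2H)/(1-\tanh(2H))$ and $\theta=1/(4A^3\rho)$. Fix a Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-\theta/2,\theta/2]$ and vanishes outside $[-\theta,\theta]$. Let $\lambda$ be the law of $M$, and define
\[
\varphi_\delta(x)=\delta^{-1}\varphi(x/\delta),\qquad\psi_\delta=\varphi_\delta-\varphi_{2\delta},\qquad\Delta(\delta)=\|\psi_\delta*\lambda\|_{L^1}.
\]
The Fourier transform of $\psi_\delta$ is supported in $\{t:\theta/4\le|t|\delta\le\theta\}$. In the weak sense,
\begin{equation}\label{LP}
\lambda=\varphi_1*\lambda+\sum_{n\ge1}\psi_{2^{-n}}*\lambda .
\end{equation}
Taking Fourier transforms, we get for $t>\theta$
\begin{equation}\label{FT}
|\E e^{itM}|\le\sum_{n:\ \theta/4\le2^{-n}t\le\theta}\Delta(2^{-n}).
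\end{equation}

Let $\delta\in(0,1)$ and let $K\ge1$ be an integer. A \emph{scheme} is a finite or infinite sequence of disjoint finite sets $P_1,P_2,\dots\subset\Z^d$, with positive integers $j_s,n_s$ and numbers $\eta_1\ge\eta_2\ge\dots>0$, all deterministic. Writing $B_v=\Lambda_{j_s}(v)$ for $v\in P_s$, we require:
\begin{enumerate}
\item[(S1)] no $B_v$ meets $\supp F$, and $B_u\cap(B_v\cup\partial B_v)=\emptyset$ for $u\ne v$;
\item[(S2)] $n_s\ge K+s$ and $|P_s|2^{-n_s}\le2^{-K-s}$;
\item[(S3)] $K\sum_sn_s^2\eta_s\le c_0$.
\end{enumerate}
Here $c_0>0$ is a small constant, depending only on $d,J,H,F$, which is fixed in the proof below. A site $v\in P_s$ is \emph{sheltered} if $\hat m_v(j_s)\le\eta_s$. A site $v$ is \emph{tuned} if $A^{-2}\le\hat I_v/\delta\le A^2$. By Lemma~\ref{L1}(d), every site with $I_v\in[\delta,A\delta]$ is tuned.

\begin{proposition}\label{P}
Given a scheme, let $\mathcal E$ be the event that some $P_s$ contains at least $K$ sites that are sheltered and tuned. Then
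\[
\Delta(\delta)\le C\,\PP(\mathcal E^c)+Ce^{-cK},
\]
where $c,C$ do not depend on $\delta$, $K$ or the scheme.
\end{proposition}

We need the following elementary lemma, whose proof is given in the Appendix.

\begin{lemma}\label{L4}
Let $\zeta_1,\dots,\zeta_K$ be independent with values in $[-\rho,\rho]$. Let $\tau_1,\dots,\tau_K$ be real numbers with $|\E e^{i\tau_l\zeta_l}|^2\le1-\gamma$ for all $l$, where $\gamma>0$. Let $\Psi$ be holomorphic near the closed polydisc of radius $2\rho$ in $\mathbb C^K$, and bounded by $1$ on it. Then
\[
\big|\E\big[\Psi(\zeta)e^{i\sum_l\tau_l\zeta_l}\big]\big|\le4e^{-\gamma K/8}.
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{P}}

\begin{proof}
(1) We first select $K$ sites. Put $\alpha=2A^2$, and for $u\in P_s$ let
\[
\chi_u(h)=\frac1{1+(x/\alpha)^{n_s}+(\alpha x)^{-n_s}},\qquad x=\hat I_u(h)/\delta .
\]
If $u$ is tuned, then $\chi_u\ge1-2^{1-n_s}$. If $x\notin[1/(2\alpha),2\alpha]$, then $\chi_u\le2^{-n_s}$.

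Given $h$, attach to the sites independent coins with success probabilities $\chi_u(h)$. Examine the sheltered sites of $P_1$, then those of $P_2$, and so on, in a fixed order. Accept a site if its coin succeeds. Stop as soon as $K$ sites of the same $P_s$ have been accepted, and call this set of $K$ sites $S$. The \emph{record} is the list of examined sites and their outcomes.

Let $\mathcal R$ be the event that the procedure stops and that
\begin{enumerate}
\item[(i)] every accepted site satisfies $\hat I_u/\delta\in[1/(2\alpha),2\alpha]$;
\item[(ii)] for each $s$, the sum of $\chi_u$ over the examined sites of $P_s$ is at most $4n_s$.
\end{enumerate}
By (S2), outside an event of probability $2^{1-K}$, the coins of all tuned sites succeed and (i) holds. In that case the procedure stops on $\mathcal E$.

If (ii) fails for $s$, consider the first sheltered site of $P_s$ at which the partial sum of $\chi_u$ exceeds $4n_s$. The sheltered sites of $P_s$ before it form a set determined by $h$. Their success probabilities sum to at least $4n_s-1$, yet they produce fewer than $K$ successes. This has probability at most $2^Ke^{-(4n_s-1)/2}\le2e^{-n_s}$. Hence
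\begin{equation}\label{R}
\PP(\mathcal R^c)\le\PP(\mathcal E^c)+C2^{-K}.
\end{equation}

Now condition on a record for which the procedure stops, and on the fields outside $S$. By (S1), the set of sheltered sites does not depend on $h_S=(h_v)_{v\in S}$. So the conditional law of $h_S$ is proportional to $w\,\nu^{\otimes S}$, where
\[
w(h_S)=\prod_{u\text{ accepted}}\chi_u(h)\prod_{u\text{ refused}}(1-\chi_u(h)).
\]
Suppose that $\mathcal R$ has positive conditional probability. Then we can fix a field $h^*$, with the given values outside $S$, for which (i) and (ii) hold. In steps (2)--(4), $h$ ranges over the fields equal to $h^*$ outside $S$, and $s$ is the index with $S\subset P_s$.

(2) We next extend $M$ and the $\hat I_u$ analytically. Write $\mu=\mu_{h^*}$ and $I_v^*=I_v(h^*)$. By (i),
\begin{equation}\label{size}
\delta/(4A^3)\le I_v^*\le4A^3\delta,\qquad v\in S.
\end{equation}
For $v\in S$, define
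\[
f_v(\sigma)=\mu^\sigma_{B_v,h^*}(\sigma_v)-\mu(\sigma_v),\qquad
z_v=\tanh(h_v-h_v^*),\qquad\zeta_v=\frac{z_v}{1+z_v\mu(\sigma_v)} .
\]
The function $f_v$ is increasing, $|f_v|\le A\eta_s$, and $\Cov_\mu(F,f_v)=I_v^*$. We have $|\zeta_v|\le\rho$, and $h_v\mapsto\zeta_v$ is bi-Lipschitz with constants depending only on $H$.

The measure $\mu_h$ is proportional to $\prod_{v\in S}(1+z_v\sigma_v)\mu$. Integrate out the spins in the boxes $B_v$, $v\in S$, which are conditionally independent by (S1). On the remaining spins we get
\[
\mu_h=\frac{G\mu}{\mu(G)},\qquad G=\prod_{v\in S}(1+\zeta_vf_v).
\]
From now on we allow complex $\zeta$ with $|\zeta_v|<3\rho$. By (S2) and (S3), $K^2\eta_s\le c_0$. Differentiating $G$ in the variables $f_v$, we find, for $c_0$ small,
\[
|G-1|\le CK\eta_s,\qquad G\ll C\sum_{v\in S}f_v,\qquad G-\sum_{v\in S}\zeta_vf_v\ll CK\eta_s\sum_{v\in S}f_v .
\]
So $M=M(h^*)+\Cov_\mu(F,G)/\mu(G)$ is holomorphic in $\zeta$. By \eqref{dom} and \eqref{size},
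\begin{equation}\label{lin}
M=M(h^*)+\sum_{v\in S}I_v^*\zeta_v+O(K^2\eta_s\delta).
\end{equation}

Let $u\in P_r$ be an examined site, so that $r\le s$. Let $\hat h$ be $h^*$ with the value at $u$ replaced by $0$, and write $\hat\mu=\mu_{\hat h}$. Put
\[
\hat G=\prod_{v\in S\setminus\{u\}}(1+\zeta_vf_v),\qquad
f(\sigma)=\mu^\sigma_{B_u,\hat h}(\sigma_u)-\hat\mu(\sigma_u),\qquad
\bar f=\frac{\hat\mu(\hat Gf)}{\hat\mu(\hat G)} .
\]
The function $f$ is increasing, $|f|\le\eta_r$ and $|\bar f|\le2\eta_r$. The same integration gives
\[
\hat I_u(h)=\Cov_{\hat\mu}\big(F,\hat G(f-\bar f)\big)/\hat\mu(\hat G),
\]
which is holomorphic in $\zeta$. We have
\[
(\hat G-1)(f-\bar f)\ll CK\eta_sf+C\eta_r\sum_{v\in S\setminus\{u\}}f_v .
\]
Here $\Cov_{\hat\mu}(F,f)=\hat I_u(h^*)$. For $v\in S\setminus\{u\}$, Lemma~\ref{L1}(c,d) gives
$\Cov_{\hat\mu}(F,f_v)=I_v(\hat h)\le C(\delta+\hat I_u(h^*))$. Since $\eta_s\le\eta_r$, we conclude that on the polydisc
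\begin{equation}\label{stab}
|\hat I_u-\hat I_u(h^*)|\le CK\eta_r\big(\delta+\hat I_u(h^*)\big).
\end{equation}

(3) We then control the likelihood. Write $w=w_0w_1$, where $w_0$ collects the factors of the sites with $\hat I_u(h^*)<\delta/(4\alpha)$. These sites were refused, by (i). For $c_0$ small, \eqref{stab} shows that they satisfy $\hat I_u(h)<\delta/(2\alpha)$ for every real $h_S$. Hence
\begin{equation}\label{w0}
1-2^{-K}\le w_0\le1 .
\end{equation}

For any other examined site $u\in P_r$, \eqref{stab} gives $\hat I_u/\hat I_u(h^*)=1+O(K\eta_r)$. When we pass from $0$ to $\zeta$, the quantity $(1-\chi_u)/\chi_u$ is therefore multiplied by $1+\xi$, with $|\xi|\le Cn_rK\eta_r$. With $\chi=\chi_u(h^*)$, the numbers $\chi_u$ and $1-\chi_u$ are multiplied respectively by
\[
\frac1{1+(1-\chi)\xi}=1+O(|\xi|),\qquad\frac{1+\xi}{1+(1-\chi)\xi}=1+O(\chi|\xi|).
\]
At most $K\le n_r$ sites of $P_r$ were accepted. Using (ii) for the refused sites, we see that $w_1$ is holomorphic in $\zeta$ and
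\begin{equation}\label{w1}
w_1(\zeta)/w_1(0)=1+O\Big(K\sum_rn_r^2\eta_r\Big)=1+O(c_0).
\end{equation}

(4) Let $\pi$ be the conditional law of $M$, and let $\theta/4\le|t|\delta\le\theta$. By \eqref{size}, $\tau_v=tI_v^*$ satisfies $c\le|\tau_v|\le1/\rho$. Under $\nu^{\otimes S}$ the $\zeta_v$ are independent, with variances bounded below. If $\zeta'_v$ is an independent copy of $\zeta_v$, then under this law
\[
1-|\E e^{i\tau_v\zeta_v}|^2=\E\big[1-\cos(\tau_v(\zeta_v-\zeta_v'))\big]\ge\tfrac14\tau_v^2\,\E(\zeta_v-\zeta_v')^2\ge c .
\]
By \eqref{lin} and \eqref{w1}, for $c_0$ small the function
\[
\Psi(\zeta)=\frac{w_1(\zeta)}{2w_1(0)}\exp\Big(it\Big(M-M(h^*)-\sum_{v\in S}I_v^*\zeta_v\Big)\Big)
\]
is bounded by $1$ on the polydisc. Lemma~\ref{L4}, together with \eqref{w0} and \eqref{w1}, gives $|\int e^{itx}\pi(dx)|\le Ce^{-cK}$. By Fourier inversion,
\[
\|\psi_\delta*\pi\|_\infty\le C\delta^{-1}e^{-cK}.
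\]

By \eqref{lin}, $\pi$ is supported within distance $C_1K\delta$ of $M(h^*)$. For $T\ge2C_1K$, the integral of $|\psi_\delta*\pi|$ over $|x-M(h^*)|>T\delta$ is at most $\int_{|x|>T/2}|\psi_1|\le C/T$. Taking $T=2C_1Ke^{cK/2}$, we obtain $\|\psi_\delta*\pi\|_{L^1}\le Ce^{-c'K}$.

(5) Finally, the values of the conditioning treated above have total probability at least $\PP(\mathcal R)$. For the rest we use $\|\psi_\delta*\pi\|_{L^1}\le\|\psi_1\|_{L^1}$, valid for any probability measure $\pi$. Averaging and using \eqref{R} proves the proposition.
\end{proof}

\section{Absolute continuity in the plane}\label{S4}

In this section $d=2$. Fix an integer $\ell\ge1$; constants may now also depend on $\ell$. Put $\varepsilon=\kappa/(50J\ell)$. By (U), we can fix $a\ge1$ with $\E\,m_0(a)\le\varepsilon/20$. Define
\[
R(x)=\big\lfloor(\log_2\max(|x|,1))^{1/3}\big\rfloor,\qquad Z_R=\{x:R(x)=R\}.
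\]
Let $Q_x,Q_x^+,\mathcal C_x$ be as in \eqref{boxes} with $R=R(x)$, and set
\[
Y_x=Y_x(h)=e^{-\kappa R(x)/2}\,I_{\partial Q_x^+}(h).
\]
By Lemma~\ref{L1}(a), $Y_0\ge c$, $Y_x\to0$ as $|x|\to\infty$, and there is $A'\ge2$ with $Y_x\le A'Y_{x'}$ whenever $|x-x'|=1$. Given $\delta$, a site $x\in Z_R$ is called
\begin{itemize}
\item \emph{good} if $\sum_{u\in\mathcal C_x}m_u(a)\le\varepsilon R$;
\item a \emph{candidate} if it is good and $\delta/A'\le Y_x\le\delta$;
\item \emph{useful} if $h_u\in\mathcal B$ for all $u\in Q_x$, and $e^{-\kappa R/4}\le Y_x/\delta\le e^{\kappa R/4}$.
\end{itemize}
Whether $x$ is good depends only on the fields in $Q_x^+\setminus Q_x$. A \emph{class} of $Z_R$ is its intersection with a coset of $3R\Z^2$. For large $R$, the sets $Q_x^+\cup\partial Q_x^+$, with $x$ in one class, are disjoint from each other and from $\supp F$.

Let $k=\log(1/\delta)$ be large, and put $r_0=\lfloor k/(2\log A')\rfloor$. Then $Y_x>\delta$ on $\Lambda_{r_0}(0)$. Let $R_0$ be the value of $R(x)$ for $|x|=\lceil r_0/2\rceil$, so that $R_0^3\sim\log_2k$.

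\subsection{Existence of many candidates}

A $*$-path is a sequence of sites with consecutive terms at distance $1$ in the supremum norm.

\begin{lemma}\label{L5}
For small $\delta$, with probability at least $1-\exp(-2^{R_0^3/2})$, there are $R\ge R_0$ and a class of $Z_R$ containing at least $2^{R^3/2}$ candidates.
\end{lemma}

\begin{proof}
(1) We first find a long path at the right level. The connected component of $\{x:Y_x>\delta\}$ containing $\Lambda_{r_0}(0)$ is finite. Its exterior boundary is $*$-connected (see \cite{Ti}) and surrounds the origin. On this boundary, $\delta/A'\le Y_x\le\delta$.

Let $r>r_0$ be the largest norm of a boundary point, and let $R\ge R_0$ be the value of $R(x)$ for $|x|=\lceil r/2\rceil$. Follow the boundary from a point of norm $r$ until the distance to that point equals $\lfloor r/2\rfloor$. This gives a $*$-path in $Z_R\cup Z_{R+1}$ of diameter at least $2^{R^3}-1$, whose good sites are all candidates.

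(2) We next show that every such path is likely to contain many good sites. Fix a large $R$, and tile $\Z^2$ by $R\times R$ blocks. Call a block bad if it contains a site of $Z_R\cup Z_{R+1}$ that is not good. The variables $m_u(a)$ are bounded and $2a$-dependent, and their sum over $\mathcal C_x$ has mean at most $\varepsilon R(x)/2$. By Hoeffding's inequality, a block is bad with probability at most $Ce^{-cR}$. Blocks whose indices are congruent modulo $5$ are bad independently.

Put $n=\lfloor2^{R^3}/(2R)\rfloor$. A path as in (1) meets all the blocks of some self-avoiding $*$-path of $n$ blocks. The probability that some such path of blocks, starting at a block that meets $Z_R\cup Z_{R+1}$, has at least $n/2$ bad blocks is at most
\[
C4^{(R+2)^3}\,8^n\,2^n\,(Ce^{-cR})^{n/50}\le e^{-n}.
\]
Outside this event we obtain $n/2$ candidates. They lie in at most $18(R+1)^2$ classes, so one class contains at least $2^{(R+1)^3/2}$ of them. It remains to sum $e^{-n}$ over $R\ge R_0$.
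\end{proof}

\subsection{From candidates to useful sites}

We turn candidates into useful sites by changing the field in their boxes. Such a change can greatly increase $Y_x$ at distant sites, so the changed boxes cannot simply be read off from the new field. We bound the number of preimages with the sunflower lemma of Erd\H os and Rado \cite{ER}. It states that a family of more than $\ell!\,(n-1)^\ell$ sets of size $\ell$ contains $n$ distinct sets whose pairwise intersections are all equal.

\begin{lemma}\label{L6}
Let $\mathcal X$ be a class of $Z_R$. Let $E$ be the event that $\mathcal X$ contains at least $2^{R^3/2}$ candidates and fewer than $R^{10}$ useful sites. For large $R$, uniformly in $\delta$ and $\mathcal X$,
\[
\PP(E)\le2^{-\ell R^3/3}.
\]
\end{lemma}

\begin{proof}
(1) For $X\subset\mathcal X$, write $Q_X=\bigcup_{x\in X}Q_x$ and $Y_X=\sum_{x\in X}Y_x$. Changing the field in $Q_{\mathcal X}$ does not change which sites of $\mathcal X$ are good.

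Let $X,X'\subset\mathcal X$ have at most $\ell$ elements each; we allow $X=X'$. Suppose that the sites of $X$ are good and that $h,h'$ agree outside $Q_X$. Integrate out the spins in the boxes $Q_x^+$, $x\in X$. By Lemma~\ref{L3}, we can apply Lemma~\ref{L1}(c) with $O$ the complement of these boxes, $B=\bigcup_{x\in X}\partial Q_x^+$ and $\Gamma=4J\ell\varepsilon R$. Sum over the $O(R)$ sites of $\bigcup_{x\in X'}\partial Q_x^+$. For large $R$, this gives
\begin{equation}\label{star}
Y_{X'}(h')\le D\big(Y_{X'}(h)+Y_X(h)\big),\qquad D=e^{5J\ell\varepsilon R}=e^{\kappa R/10}.
\end{equation}
Put $W=e^{\kappa R/4}$. We take $R$ so large that $4\ell A'D^2<W$.

(2) Let $\tilde h$ be an independent copy of $h$. Let $h^X$ equal $\tilde h$ on $Q_X$ and $h$ elsewhere. Let $\mathcal T$ be the family of sets $X\subset\mathcal X$ of size $\ell$ such that
\begin{itemize}
\item $h_u\in\mathcal B$ for all $u\in Q_X$;
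\item $h^X\in E$, and all sites of $X$ are candidates for $h^X$.
\end{itemize}
The field $h^X$ has the law of $h$ and is independent of the restriction of $h$ to $Q_X$. With $N=\lceil2^{R^3/2}\rceil$, it follows that
\begin{equation}\label{lower}
\E|\mathcal T|\ge\nu(\mathcal B)^{\ell(2R+1)^2}\binom N\ell\PP(E).
\end{equation}

(3) We now bound $|\mathcal T|$ deterministically. Suppose that $\mathcal T$ contains sets $X_0\cup V_1,\dots,X_0\cup V_n$, where $X_0,V_1,\dots,V_n$ are disjoint and the $V_i$ are nonempty. Write
\[
h^0=h^{X_0},\qquad h^i=h^{X_0\cup V_i},\qquad h^{ij}=h^{X_0\cup V_i\cup V_j},\qquad y_i=Y_{V_i}.
\]
The sites of $V_i$ are good, and $\delta/A'\le y_i(h^i)\le\ell\delta$. By \eqref{star}, $y_i(h^0)\le2D\ell\delta$. Hence, for $j\ne i$,
\begin{equation}\label{up}
y_j(h^i)\le D\big(y_j(h^0)+y_i(h^0)\big)\le4D^2\ell\delta\le W\delta .
\end{equation}

We claim that at least one of $y_j(h^i)$ and $y_i(h^j)$ is at least $\ell\delta/W$. Otherwise, \eqref{star} shows that $y_j(h^{ij})\le2Dy_j(h^i)$ and $y_i(h^{ij})\le2Dy_i(h^j)$ are both less than $2D\ell\delta/W$. One more application gives
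\[
y_i(h^i)\le D\big(y_i(h^{ij})+y_j(h^{ij})\big)<4D^2\ell\delta/W<\delta/A',
\]
a contradiction.

The field $h^i$ takes values in $\mathcal B$ on $Q_{V_j}$. By the claim and \eqref{up}, for each pair $i\ne j$, either $V_j$ contains a useful site for $h^i$, or $V_i$ contains a useful site for $h^j$. Each $h^i$ has fewer than $R^{10}$ useful sites in $\mathcal X$. Thus $\binom n2\le n(R^{10}-1)$, so that $n<2R^{10}$.

By the sunflower lemma, $|\mathcal T|\le\ell!\,(2R^{10})^\ell$. Together with \eqref{lower}, this yields $\PP(E)\le e^{CR^2}2^{-\ell R^3/2}$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

\begin{proof}
Put $j_R=\lceil\sqrt R\,\rceil$ and $\eta_R=4Ae^{-\kappa j_R}$.

(1) We first show that for large $R$, the box of a useful site $x\in Z_R$ contains a tuned site far from its boundary. By Lemmas~\ref{L2} and~\ref{L1}(b),
\[
I_x\le2e^{-\kappa R}I_{\partial Q_x^+}\le2e^{-\kappa R/4}\delta<\delta .
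\]
On the other hand, some $u\in\partial Q_x^+$ has $I_u\ge\delta e^{\kappa R/4}/(CR)$. There is a site $u'\in\Lambda_{R-j_{R+1}}(x)$ at distance $O(\sqrt R)$ from $u$, and Lemma~\ref{L1}(a) gives $I_{u'}\ge\delta$.

Join $x$ to $u'$ by a nearest-neighbour path in $\Lambda_{R-j_{R+1}}(x)$, and let $v$ be its first site with $I_v\ge\delta$. Then $I_v\le A\delta$, so $v$ is tuned. Also $v\in Z_{R'}$ with $|R'-R|\le1$, and $\Lambda_{j_{R'}}(v)\subset Q_x$. By Lemmas~\ref{L2} and~\ref{L1}(d), $\hat m_v(j_{R'})\le\eta_{R'}$.

(2) Let $R_1=R_0-1$. By Lemmas~\ref{L5} and~\ref{L6}, some class of some $Z_R$, $R\ge R_0$, contains $R^{10}$ useful sites, except with probability at most
\[
\exp(-2^{R_0^3/2})+\sum_{R\ge R_0}9R^2\,2^{-\ell R^3/3}\le k^{-\ell/4}.
\]
The corresponding sites $v$ are at mutual distance at least $R$, and at least a third of them lie in the same $Z_{R'}$. So the following holds with probability at least $1-k^{-\ell/4}$:
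\begin{quote}
$(*)$ For some $R\ge R_1$, the set $Z_R$ contains $R^9$ tuned sites $v$, at mutual distance at least $R-1$, with $\hat m_v(j_R)\le\eta_R$.
\end{quote}

(3) We next construct a random scheme independent of $h$. For $R\ge R_1$, mark each site of $Z_R$ independently with probability $1/R$. Let $P_R$ consist of the marked sites of $Z_R$ with no other marked site within distance $3j_R$. Take $K=R_1^4$ and $n_R=2R^4$, and number the stages by $s=R-R_1+1$.

For small $\delta$, this is always a scheme. Indeed, (S1) holds by construction, (S2) follows from $|Z_R|\le4^{(R+1)^3+1}$, and (S3) holds because $R_1^4\sum_{R\ge R_1}R^8e^{-\kappa\sqrt R}\to0$.

A given site of $Z_R$ belongs to $P_R$ with probability at least $c/R$. These events are independent for sites at mutual distance at least $R-1>6j_R$. Hence, given a field satisfying $(*)$, the event $\mathcal E$ fails with probability at most $e^{-cR_1^8}$. Apply Proposition~\ref{P} to each realization of the marks and average. Since $K/\log k\to\infty$, we obtain
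\begin{equation}\label{Delta}
\Delta(\delta)\le C(\log(1/\delta))^{-\ell/4},\qquad0<\delta\le1/2 .
\end{equation}

(4) Take $\ell>4$. By \eqref{Delta}, the series \eqref{LP} converges in $L^1$, so $\lambda$ has a density $p$. By Bernstein's inequality, the derivative of $\psi_{2^{-n}}*\lambda$ has $L^1$ norm at most $C2^n\Delta(2^{-n})$. Therefore, for $t\ge2$,
\begin{align*}
\int|p(x+1/t)-p(x)|\,dx&\le\frac Ct+C\sum_{n\ge1}\min(1,2^n/t)\,\Delta(2^{-n})\\
&\le Ct^{-1/2}+C(\log t)^{1-\ell/4}.
\end{align*}
By \eqref{FT}, $|\E e^{itM}|\le C(\log t)^{-\ell/4}$. Since $\ell$ is arbitrary, the theorem follows.
\end{proof}

\section{Smoothness in higher dimensions}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $k=\log(1/\delta)$ be large, $j=\lceil(\log k)^2\rceil$ and $\eta=k^{-4d}$.

(1) We first find many tuned sites. By Lemma~\ref{L1}(a), there is $c_1>0$ such that $I_y\ge\delta$ for $|y|\le c_1k$. For each $y\in\{0\}\times(10j\Z)^{d-1}$ with $0<|y|\le c_1k$, consider the segment
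\[
\{y+re_1:0\le r\le\lceil k^d\rceil\},\qquad e_1=(1,0,\dots,0).
\]
The number $N$ of segments is of order $(k/j)^{d-1}$.

Let $y'$ be the far end of a segment. Conditioning on the spins outside $\Lambda_{\lfloor k^d/2\rfloor}(y')$ gives $I_{y'}\le Cm_{y'}(\lfloor k^d/2\rfloor)$. By Condition~\ref{C2} and Markov's inequality, all far ends satisfy $I_{y'}<\delta$, except with probability $e^{-ck^d}$. In that case, the last site with $I_v\ge\delta$ on each segment has $I_v\le A\delta$, and so is tuned.

Call a segment clean if $\hat m_v(j)\le\eta$ at all its sites. A segment fails to be clean with probability at most $Ck^d\eta^{-1}e^{-cj}=o(1)$, independently of the other segments. So at least $N/2$ segments are clean, except with probability $e^{-cN}$.

(2) We next construct a scheme with one stage. Choose a uniform residue modulo $3j$ for each segment, independently of each other and of $h$. Let $P_1$ consist of the sites $y+re_1$ of the segments with $r$ in the chosen residue class. Take
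\[
K=\lfloor N/(12j)\rfloor,\qquad j_1=j,\qquad n_1=2K,\qquad\eta_1=\eta .
\]
Then $K$ is of order $k^{d-1}/(\log k)^{2d}$ and $|P_1|\le k^{2d}$, so (S1)--(S3) hold for large $k$.

Given a field with the two properties of (1), the number of sheltered tuned sites of $P_1$ dominates a binomial variable with parameters $\lceil N/2\rceil$ and $1/(3j)$. Its mean is at least $2K$, so it is less than $K$ with probability at most $e^{-cK}$. Averaging Proposition~\ref{P} over the residues gives
\[
\Delta(\delta)\le C\exp\big(-ck^{d-1}/(\log k)^{2d}\big).
\]
The stated bound now follows from \eqref{FT}. For $d\ge3$ it decays faster than any power of $t$, so the density is $C^\infty$ by Fourier inversion.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{L4}]
For $\zeta\in[-\rho,\rho]^K$, the function $z\mapsto\Psi(z\zeta)$ is bounded by $1$ on $|z|\le2$. By Cauchy's estimate, the homogeneous part of $\Psi$ of degree $r$ has modulus at most $2^{-r}$ at $\zeta$. Let $\Psi_n$ be the Taylor polynomial of total degree $n=\lfloor\gamma K/4\rfloor$. Then $|\Psi_n(\zeta)|\le2$ and $|\Psi(\zeta)-\Psi_n(\zeta)|\le2^{-n}$.

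Put $X_l=e^{i\tau_l\zeta_l}$, and consider the Hoeffding decomposition
\[
\prod_lX_l=\sum_{V\subset\{1,\dots,K\}}\ \prod_{l\in V}(X_l-\E X_l)\prod_{l\notin V}\E X_l .
\]
Its terms are orthogonal. Each monomial of $\Psi_n$ involves at most $n$ variables, so the terms with $|V|>n$ do not contribute to $\E[\Psi_n\prod_lX_l]$.

The sum of the other terms has squared $L^2$ norm $\PP(N\le n)$, where $N$ is a sum of independent Bernoulli variables with parameters $1-|\E X_l|^2\ge\gamma$. We have
\[
\PP(N\le n)\le2^n\E2^{-N}\le2^ne^{-\gamma K/2}\le e^{-\gamma K/4}.
\]
By the Cauchy--Schwarz inequality, $|\E[\Psi\prod_lX_l]|\le2^{-n}+2e^{-\gamma K/8}\le4e^{-\gamma K/8}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHP} M. Aizenman, M. Harel, R. Peled, Exponential decay of correlations in the 2D random field Ising model, J. Stat. Phys. 180 (2020) 304--331.
\bibitem{AP} M. Aizenman, R. Peled, A power-law upper bound on the correlations in the 2D random field Ising model, Comm. Math. Phys. 372 (2019) 865--892.
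\bibitem{AW} M. Aizenman, J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, Comm. Math. Phys. 130 (1990) 489--528.
\bibitem{BS} J. Bene, P. Sz\'epfalusy, Multifractal properties in the one-dimensional random-field Ising model, Phys. Rev. A 37 (1988) 1703.
\bibitem{Bo} A. Bovier, Statistical Mechanics of Disordered Systems, Cambridge University Press, 2006.
\bibitem{Br} R. Bruinsma, Random-field Ising model on a Bethe lattice, Phys. Rev. B 30 (1984) 289.
\bibitem{BA} R. Bruinsma, G. Aeppli, One-dimensional Ising model in a random field, Phys. Rev. Lett. 50 (1983) 1494.
\bibitem{Ch} V. Chulaevsky, Universality of smoothness of density of states in arbitrary higher-dimensional disorder under non-local interactions I, arXiv:1604.08534.
\bibitem{DSS} J. Ding, J. Song, R. Sun, A new correlation inequality for Ising models with external fields, Probab. Theory Related Fields 186 (2023) 477--492.
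\bibitem{DX} J. Ding, J. Xia, Exponential decay of correlations in the two-dimensional random field Ising model, Invent. Math. 224 (2021) 999--1045.
\bibitem{ER} P. Erd\H os, R. Rado, Intersection theorems for systems of sets, J. London Math. Soc. 35 (1960) 85--90.
\bibitem{FV} S. Friedli, Y. Velenik, Statistical Mechanics of Lattice Systems, Cambridge University Press, 2017.
\bibitem{GR} G. Gy\"orgyi, P. Ruj\'an, Strange attractors in disordered systems, J. Phys. C 17 (1984) 4207.
\bibitem{MO} F. Martinelli, E. Olivieri, Approach to equilibrium of Glauber dynamics in the one phase region I, Comm. Math. Phys. 161 (1994) 447--486.
\bibitem{ML} J. Mei, Q. Liu, Support, absolute continuity and harmonic moments of fixed points of the multivariate smoothing transform, arXiv preprint, 2024.
\bibitem{Ne} C. M. Newman, Normal fluctuations and the FKG inequalities, Comm. Math. Phys. 74 (1980) 119--128.
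\bibitem{NB} T. Nowotny, U. Behn, Convolution of multifractals and the local magnetization in a random field Ising chain, arXiv:cond-mat/0102328.
\bibitem{NPB} T. Nowotny, H. Patzlaff, U. Behn, Phase diagram of the random field Ising model on the Bethe lattice, arXiv:cond-mat/0106074.
\bibitem{Ott} S. Ott, Weak mixing and analyticity of the pressure in the Ising model, Comm. Math. Phys. 377 (2020) 675--696.
\bibitem{SS} R. H. Schonmann, S. B. Shlosman, Complete analyticity for 2D Ising completed, Comm. Math. Phys. 170 (1995) 453--482.
\bibitem{Ti} \'A. Tim\'ar, Boundary-connectivity via graph theory, Proc. Amer. Math. Soc. 141 (2013) 475--480.
\end{thebibliography}

\end{document}
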